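\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Dil}{\operatorname{Dil}}

\title{Area-contracting maps onto ellipsoids and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We find the smallest $k$-dilation of a degree $D$ map from a round sphere to an ellipsoid, and from a cube to a rectangle. The result covers all dimensions, all $k\ge 2$, all degrees and all targets, and it is sharp up to a logarithmic factor.
\end{abstract}

\maketitle

The $k$-dilation $\Dil_k(f)$ of a Lipschitz map $f$ is the essential supremum of $|\Lambda^k df|$. It is the largest factor by which $f$ stretches $k$-dimensional volume. We ask how small it can be for a map of given degree from a round sphere to an ellipsoid.

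The answer is a recursion. Fix $2\le k\le n$. Given a list $A=(A_1\le\dots\le A_N)$ of positive numbers and an integer $D\ge1$, define $\rho_l=\rho_l(A;D)$ by
$$\rho_l^{\,l}=\max\Big\{\,D A_1\cdots A_l,\ \ \max_{k\le q\le l-k+1}\rho_q^{\,q-1}A_q\cdots A_l\Big\}.\eqno{(*)}$$
We write $\rho(A;D)$ for the last number $\rho_N$.

\begin{theorem} Let $E$ be an $n$-dimensional ellipsoid with principal axes $S_0\le S_1\le\dots\le S_n$. Every map $f$ of degree $\pm D$ from the unit $n$-sphere to $E$ obeys
$$\Dil_k(f)\ge c(n)\,\rho(S_1,\dots,S_n;D)^k.$$
\end{theorem}

\begin{theorem} Conversely, there is a map $f$ of degree $D$ from the unit $n$-sphere to $E$ with
$$\Dil_k(f)\le \big(2+\log (S_n/S_1)\big)^{C(n)}\rho(S_1,\dots,S_n;D)^k.$$
\end{theorem}

A map of pairs from a cube to a rectangle gives two maps of spheres, one by doubling and one by restricting to the boundary. These account for all of the difficulty.

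\begin{theorem} Let $S$ be an $(n+1)$-dimensional rectangle with sides $S_0\le\dots\le S_n$, and let $\varrho$ be the larger of $\rho(S_0,\dots,S_n;D)$ and $\rho(S_1,\dots,S_n;D)$. The infimal $k$-dilation of a degree $D$ map from the unit cube to $S$, taking boundary to boundary, lies between
$$c(n)\,\varrho^k\qquad\text{and}\qquad \big(2+\log(DS_n/S_0)\big)^{C(n)}\varrho^k.$$
\end{theorem}

Guth \cite{G2} estimated the smallest $k$-dilation of a degree one map between two rectangles when $k$ is one less than the dimension. He posed the intermediate values of $k$ as an open problem, and his thesis \cite{G3} has further partial results. In \cite{G1} he solved, for every $k$, the variant in which the map need only be defined on an open subset of the domain. He obtained more lower bounds for ellipsoids from rational homotopy invariants in \cite{G4} and \cite{G5}. Theorem 3 settles his problem for every $k$ when the domain is a cube, except for the logarithm. We do not treat general domains, and our maps are not diffeomorphisms.

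The exponents in $(*)$ differ a great deal from the earlier bounds.

\begin{cor} Suppose that $S_0=\dots=S_j=\epsilon<1/2$ and $S_{j+1}=\dots=S_n=1$, where $1\le j<n$. Up to a power of $\log(1/\epsilon)$ and a constant, the smallest $2$-dilation of a degree one map from the unit sphere to $E$ is
$$\epsilon^{\frac{2j^2}{n(n-1)}}.$$
\end{cor}

Indeed, induction in $(*)$ gives $\rho_l^{\,l}=\epsilon^{j^2/(l-1)}$ for $l>j$. For comparison, take $j=1$ and $n\ge4$. The linear map has $2$-dilation $1$. The lower bounds of \cite{G1}, \cite{G4} and \cite{G5} have order $\epsilon^{2/n}$, $\epsilon^{2/(n+1)}$ and $\epsilon^{2/(n+2)}$. The true exponent is $2/(n^2-n)$.

\vskip5pt

{\bf Overview of the lower bound}

\vskip5pt

The first term of $(*)$ compares volumes, and for $k>(n+1)/2$ it is the only term. The same threshold appears in the h-principle of \cite{G6}.

For the other terms, scale the domain so that $f$ has $k$-dilation $1$, and fix the coordinates $y_q,\dots,y_n$ of the target. There are at least $k$ of them, so the coarea formula provides a fiber of small volume. We fill the fiber using the isoperimetric inequality. The filling has to cover a $q$-dimensional ellipsoid, so it cannot be too small.

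One round of slicing and filling is Gromov's argument for the Hopf invariant (see \cite{G4}). In unpublished work on 4-dimensional rectangles, described in \cite[Section 3.4]{FP}, Guth combines one such round with a non-linear isoperimetric inequality. We observe that the filling can itself be sliced and filled, and so on.

\vskip5pt

{\bf Moving the base point}

\vskip5pt

Most of the paper goes to showing that there is no other obstruction. Think of $E$ as two copies of a rectangle. We cover the upper copy one dyadic cube at a time, and we try to send everything else into a graph in the lower copy. A map into a graph has $k$-dilation zero.

Each piece of the map is tied to the graph at a base point. To glue neighboring pieces we must move their base points along paths. Where many pieces meet, we need families of paths, and these sweep out cubes in the lower copy.

Suppose that a $q$-dimensional piece needs a domain of size $r$, and that its paths sweep out an $m$-cube of side $s>r$. We cut this cube into cubes of side $r$ and deal with them separately. The volume used is $(s/r)^m r^{q+m-1}=r^{q-1}s^m$, which has the form of the second term of $(*)$. We pack the result into a round domain. It then becomes a new piece, whose base point may be moved again.

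\vskip5pt

{\bf Words}

\vskip5pt

To make all these moves fit together, we record them in a cell complex whose cells are words. The first letter of a word names a cube to be covered, and the later letters name families of paths. We define the map by collapsing the cells in pairs.

The description of families of paths by permutohedra is due to Milgram \cite{M}; see also \cite{KS} and \cite{Z}. Collapsing in pairs is the method of discrete Morse theory \cite{Fo}. Packing copies of a cell at each scale follows the constructions of Kaufman \cite{K} and of Berdnikov, Guth and Manin \cite{BGM}.

\vskip5pt

Section 1 proves the lower bounds. Section 2 reduces the upper bounds to degree one and collects some algebra. Section 3 defines the complex of words, Section 4 defines the map, and Section 5 estimates its dilation.

All maps are Lipschitz, and $c$ and $C$ denote constants depending only on $n$. We use three standard facts. First, $\Dil_l^{1/l}\le\Dil_k^{1/k}$ for $l\ge k$. Second, a bound on $\Dil_k$ persists on every rectifiable subset, since it holds on almost every translate and area is lower semicontinuous. Third, in their length metrics, $E$ and $\partial S$ are both $C$-bilipschitz to the double of $[0,S_1]\times\dots\times[0,S_n]$. For the first and third, see the appendices of \cite{G1}.

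\section{Slicing and filling}

Let $Y_l$ be the boundary of $[0,S_1]\times[0,S_1]\times[0,S_2]\times\dots\times[0,S_l]$, with coordinates $y_0,\dots,y_l$. Thus $Y_n$ is $C$-bilipschitz to $E$. In this section $\rho_l=\rho_l(S_1,\dots,S_n;D)$.

We use integral currents and their slices \cite[4.2, 4.3]{Fe}, and write $|W|$ for mass. By the Federer--Fleming inequality, an integral $p$-cycle $z$ in a round $n$-sphere, with $1\le p<n$, bounds a current of mass at most $C|z|^{(p+1)/p}$. The constant does not depend on the radius.

\begin{lemma}\label{slice} Let $k\le l\le n$. Let $f$ be a map from a round $n$-sphere of any radius to $Y_l$, with $\Dil_k(f)\le1$. Let $W$ be an integral $l$-current in the sphere. Suppose that $f$ maps the support of $\partial W$ into $\{y_l=0\}$, and that $f_\#W=\pm D[Y_l]$ on $\{y_l>0\}$. Then $|W|\ge c\rho_l^{\,l}$.
\end{lemma}

\proof We use induction on $l$. Since $f$ does not increase $l$-volume, $|W|\ge DS_1\cdots S_l$.

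Now let $k\le q\le l-k+1$, and put $y'=(y_q,\dots,y_l)$. There are at least $k$ of these coordinates, so the Jacobian of $y'\circ f$ on $W$ is at most $1$. By the coarea formula, we can choose a generic point $a\in\prod_{i=q}^l[S_i/4,3S_i/4]$ such that the slice $z=\langle W,y'\circ f,a\rangle$ obeys
$$|z|\le C|W|/(S_q\cdots S_l).$$
The slice is a cycle because $a_l>0$. Its image is $\pm D[Y_{q-1}\times\{a\}]$. Fill $z$ by a current $W'$ with $|W'|\le C|z|^{q/(q-1)}$.

Define
$$p(y)=\big(y_0,\dots,y_{q-1},\min(S_q,4|y'-a|)\big).$$
At a point of $Y_l$, either $(y_0,\dots,y_{q-1})\in Y_{q-1}$ or $|y'-a|\ge S_q/4$. So $p$ maps $Y_l$ into the $q$-disk $\Delta$ obtained from $Y_q$ by deleting the open face $\{y_q=0\}$. The current $(pf)_\#W'$ lies in $\Delta$ and has boundary $\pm D[\partial\Delta]$. It is therefore $\pm D[\Delta]$.

Also $\Dil_k(pf)\le C$, and $pf$ maps the support of $z$ into $\{y_q=0\}$. After scaling the sphere by a constant, induction gives $|W'|\ge c\rho_q^{\,q}$. Hence $|z|\ge c\rho_q^{\,q-1}$, and $|W|\ge c\rho_q^{\,q-1}S_q\cdots S_l$. \endproof

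To prove Theorem 1, give the sphere radius $\Dil_k(f)^{1/k}$ and take $W$ to be the whole sphere. The lower bound in Theorem 3 follows by applying Theorem 1 to the double of the map and to its restriction to the boundary.

\section{Algebraic preliminaries}

The number $\rho(A;D)$ is monotone and homogeneous of degree one in $A$. When $D=1$, induction in $(*)$ gives
\begin{equation}\label{mono}
\rho_l\le A_l,\qquad \rho_{l+1}^{\,l+1}\ge\rho_l^{\,l}A_{l+1},\qquad \rho_l\le\rho_{l+1}.
\end{equation}

We scale the rectangle $S$ so that $S_0=1$, and put $\lambda=2+\log_2S_n$. The notation $x\lesssim y$ means $x\le C\lambda^Cy$. The rest of the paper proves the following statement.

\begin{prop}\label{main} Suppose that the $S_i$ are powers of $2$. There is a map of pairs $f$ of degree $\pm1$ from the unit cube to $S$ with
$$\Dil_k(f)^{1/k}\lesssim \rho(S_0,\dots,S_n;1)+\rho(S_1,\dots,S_n;1).$$
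The restriction of $f$ to the boundary obeys this bound with the second term alone.
\end{prop}

We first fix a model map onto $S$. Let $U=\prod_{i=1}^n(0,S_i)$. Let $\kappa_i(x)$ be $0$ for $x\le1/4$, be $S_i$ for $x\ge S_i-1/4$, and be linear in between. Let $\phi(x)=\min(1,4\operatorname{dist}(x,\mathbb R^n\setminus U))$. For $x\in\mathbb R^n$ and $y\in[0,1]$, define
$$\Psi(x,y)=\big(y\phi(x),\kappa_1(x_1),\dots,\kappa_n(x_n)\big),\qquad \pi(x)=\Psi(x,0).$$
The map $\Psi$ is $C$-Lipschitz and takes $\bar U\times[0,1]$ to $S$ with degree $\pm1$. Both $\pi(x)$ and $\Psi(x,1)$ always lie in $\partial S$, and $\Psi(x,y)=\pi(x)$ when $x\notin U$.

\vskip5pt

{\it Proof of the upper bounds, assuming Proposition \ref{main}.} For $D=1$ we round the sides to powers of $2$. For Theorem 2 we take $S_0=S_1$ and restrict to the boundary.

For general $D$, choose $a\ge S_1$ so that the numbers $T_i=\max(S_i,a)$ obey $T_1\cdots T_n=DS_1\cdots S_n$. Put $T_0=1$. Fold $\prod_{i\ge1}[0,4T_i]$ onto $\bar U$ by reflections, and choose $D$ whole tiles on which the folding map $\sigma$ preserves orientation. Send $(x,y)$ to $\Psi(\sigma(x),y)$ over these tiles and to $\pi(\sigma(x))$ elsewhere. This gives a $C$-Lipschitz map of pairs of degree $\pm D$ from the rectangle with sides $T_i$ to $S$. So it suffices to bound the numbers $\alpha_l=\rho_l(T_1,\dots,T_n;1)$ and $\beta_l=\rho_l(T_0,\dots,T_n;1)$.

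Let $j$ be the last index with $S_j\le a$. For $l\le j$ we have $\alpha_l=a$. For $l\ge j$, the terms with $q\le j$ in the recursion for $\alpha_l$ equal the first term, which is $DS_1\cdots S_l$. By induction, $\alpha_l\le\rho_l(S_1,\dots,S_n;D)$ for $l\ge j$.

Next we claim that for $l>j$, either $\beta_l\le\rho_l(S_0,\dots,S_n;D)$, or else $l>k$ and $\beta_l\le\alpha_{l-1}$. The first alternative holds if the largest term for $\beta_l$ is the first term. It also holds if the largest term has index $q>j+1$ and the first alternative holds for $q$. In the remaining cases $\beta_q\le\alpha_{q-1}$, and either $q\le j+1$ or $q>k$. Then $\alpha_{q-1}^{q-2}T_{q-1}\cdots T_{l-1}$ is one of the terms for $\alpha_{l-1}$, so $\beta_l^{\,l}\le\alpha_{q-1}\alpha_{l-1}^{l-1}\le\alpha_{l-1}^{\,l}$. This proves the claim and the theorems. \qed

\vskip5pt

From now on the $S_i$ are powers of $2$. A {\it scale} is one of the numbers $s=1,2,4,\dots,S_n$. We need a version of $\rho_l$ at each scale. Let $A$ be either $(S_1,\dots,S_n)$ or $(S_0,\dots,S_n)$, and let $\rho_l=\rho_l(A;1)$. Put $P_l(s)=\prod_{i\le l}\max(A_i,s)$. Define $r_l(s)=1$ for $l<k$, and
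$$r_l(s)=s\,\min\big(1,\rho_l^{\,l}/P_l(s)\big)^{1/l}\qquad\text{for }l\ge k.$$
Also define $\eta_l=1$ for $l<k$ and $\eta_l=\rho_l$ for $l\ge k$.

\begin{lemma}\label{algebra} Let $j$ be the number of entries of $A$ that are at most $s$, and let $l\ge j$.
\begin{enumerate}
\item $1\le r_l(s)\le\min(s,\eta_l)$, and $r_l(s)$ is non-decreasing in $l$.
\item If $l\ge k$, then $2^{(l-j)/l}r_l(s)\le r_l(2s)\le2r_l(s)$.
\item If $j<q\le l-k+1$, then $r_q(s)^{q-1}s^{l-q+1}\le r_l(s)^l$.
\item If $l\ge j+k$, then $\min(s,\eta_{j+1})^js^{l-j}\le r_l(s)^l$.
\end{enumerate}
\end{lemma}

\proof We have $P_l\ge s^l$ and $\rho_l^{\,l}/P_l\ge s^{-j}$. By \eqref{mono}, this ratio is non-decreasing for $l\ge j$. These facts give (1), and they also give (3) for $q<k$ and (4) for $j+1<k$. Part (2) holds because $P_l(2s)=2^jP_l(s)$. Finally, if $q\ge k$ and $j<q\le l-k+1$, then $(*)$ gives
$$\rho_l^{\,l}/P_l\ \ge\ \rho_q^{\,q-1}/P_{q-1}\ \ge\ (\rho_q^{\,q}/P_q)^{(q-1)/q}.$$
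This proves (3). The first inequality with $q=j+1$ proves (4). \endproof

We write $r_l,\eta_l$ for the list $(S_1,\dots,S_n)$, and $r_l^+,\eta_l^+$ for the list $(S_0,\dots,S_n)$.

\section{The complex of words}

A {\it cube} of scale $s$ is a closed face, of any dimension, of the grid of mesh $s$ in $[0,S_n]^n$. A cube $c$ has a set of directions $I(c)$, a lowest corner $c^-$ and a highest corner $c^+$. We write $|v|$ for the sum of the coordinates of a vertex $v$.

For a finite set $I$, the permutohedron $\Pi(I)\subset\mathbb R^I$ is the Minkowski sum of the segments joining pairs of basis vectors. It has dimension $|I|-1$. Its faces correspond to the ordered partitions $(I_1,\dots,I_p)$ of $I$, and such a face is a translate of $\Pi(I_1)\times\dots\times\Pi(I_p)$.

There are two types of {\it basic letter}. The {\it step} over a cube $c$ of positive dimension is a copy of $\Pi(I(c))$. It begins at $c^-$ and ends at $c^+$. The {\it head} over any cube $c$ is a copy of $\Pi(I(c)\cup\{*\})$. It ends at $c^+$. The {\it order} of a letter is the size of its index set. Steps of order one are called {\it edges}. They are points, and we identify an edge of scale $s$ with a string of $s$ unit edges.

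A {\it word} is a head followed by a string of steps, each beginning where the previous letter ends. As a cell, it is the product of its letters.

The cells are attached as follows. An ordered partition of $I(c)$ gives a chain of faces of $c$ running from $c^-$ to $c^+$. The corresponding face of the step over $c$ is attached to the string of steps over this chain. For a head we do the same, except that the block containing $*$ gives a head, and the blocks before it are forgotten by projection.

For example, the step over a square is an interval joining the two edge paths around the square. One can picture a head as a point of $c$ together with a path from that point to $c^+$.

\begin{lemma}\label{subdiv} For $s\ge2$ there is a PL substitution $\theta$ that takes each basic letter of scale $s$ into the words or strings of scale $s/2$ in the same cube. It preserves endpoints, fixes edges, and respects the attaching maps.

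It divides a letter over an $m$-cube, other than an edge, into pieces, each mapped onto one word or string. Exactly $2^m$ pieces involve a letter of the original order, one for each subcube. Each of these pieces maps homeomorphically to that letter, together with some edges. The subdivision depends only on the index set.
\end{lemma}

\proof We halve the grid in one direction $i$ at a time. Letters not involving $i$ are unchanged. If $i\in I$, form $I'$ by replacing $i$ with two elements $i'$ and $i''$. The chains of boxes in the halved box correspond to the faces of $\Pi(I')$ in which $i'$ comes strictly before $i''$.

These are the faces on one side of $\Pi(I')$ for the projection identifying the basis vectors $i'$ and $i''$. So they project homeomorphically onto the image $\Pi'(I)$. This image is the Minkowski sum defining $\Pi(I)$, with the segments involving $i$ doubled. It has the same faces as $\Pi(I)$, except that the factor containing $i$ is of type $\Pi'$ and carries its own subdivision.

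By induction and coning, we choose PL homeomorphisms $\Pi(I)\to\Pi'(I)$ that restrict to products on the faces. Exactly two of our partitions of $I'$ have a block of size $|I|$. One begins with $\{i'\}$, and the other ends with $\{i''\}$. Composing over all directions gives $\theta$. \endproof

\vskip5pt

{\bf Cylinders}

\vskip5pt

Give each letter $a$ of scale $s$ over $c$ a time interval $J_a$. It is $[|c^-|,|c^+|]$ for a step and $[|c^-|-s,|c^+|]$ for a head. The letters of a word have intervals with disjoint interiors. The letters occurring in $\partial a$ or $\theta(a)$ have intervals inside $J_a$.

For each basic letter $a$ of scale at least $2$, other than an edge, add a letter $ha=a\times J_a$. Attach its upper end to $a$ and its lower end by $\theta$.

To attach the side, we define a substitution $H_t$ for each time $t$. It takes a point $p$ of a letter $b$ to $(p,t')\in hb$, where $t'$ is the point of $J_b$ nearest to $t$. It fixes edges, and it acts on words letter by letter. Attach $(p,t)\in\partial a\times J_a$ to $H_t(p)$. By induction on the order, $H_t$ respects all the attaching maps. At a given time at most one letter of a word is away from the ends of its cylinder, so $\partial(ha)$ is attached to cells of lower dimension.

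We call the letters constructed so far {\it good}. For each good letter $a$, other than an edge, add a second copy $\bar a$. It is attached by putting a bar on every letter of $\partial a$ that is not an edge. Then repeat the cylinder construction with the substitution $a\mapsto\bar a$ in place of $\theta$. This adds a letter $\nu a=a\times J_a$ joining $a$ to $\bar a$.

Each new letter inherits the type, cube, scale, order and time interval of the letter it comes from.

\vskip5pt

{\bf Live words and hairs}

\vskip5pt

A word is {\it live} if the cube of its head meets $U$, and {\it dead} otherwise. The dead words form a subcomplex. Let $j(s)$ be the number of $i\ge1$ with $S_i\le s$. A cube of scale $s$ that meets $U$ has the factor $[0,s]$ in each of the first $j(s)$ directions.

A cube $c$, or a step over it, is {\it low} if $\dim\pi(c)<k$, and {\it high} otherwise. Suppose that a live word with head of scale $s$ lies in the closure of a head over a cube $e$. Its steps lie in $e$, in the region where $x_i\ge S_i$ for all $i\le j(s)$. Therefore
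\begin{equation}\label{low}
\text{such a word has a high step only if }\dim e\ge j(s)+k.
\end{equation}

A live basic head $F$ of scale $s<S_n$ is {\it exceptional} if it has the least possible dimension, $j(s)$. Lemma \ref{algebra}(3) does not apply in that dimension, so these heads need separate treatment. Notice that $\partial F$ is dead.

For each exceptional $F$ we add two more good heads, with the same cube, scale and order as $F$. The first is a copy $F^\dagger$ with the same attaching map, which we declare to be dead. The second is the {\it hair} $Z=F\times[0,1]$, which is live. Its ends are attached to $F$ and $F^\dagger$, and its side is attached by projection to $\partial F$. We add no cylinders or bars on these two letters.

A word is {\it exceptional} if it begins with such an $F$ or $Z$. The other live words are {\it ordinary}. A word is {\it good} if all its letters are good.

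Let $N$ be the complex of words for which the sum of $(\text{order}-1)$ over the letters is at most $n$. This sum does not increase on passing to the boundary. A word of $N$ may contain many edges, but it has boundedly many other letters. Thus $N$ involves only boundedly many polytopes and patterns of attachment, independent of $S$.

The {\it shape} of a word is the decreasing list of the orders of its letters, omitting edges. We compare shapes lexicographically. Passing to the boundary never increases the shape.

\section{Constructing the map}

We define a map $f:N\times[0,1]\to S$. Each live word $w$ gives two kinds of live cell, a {\it surface cell} $w\times\{1\}$ and a {\it solid cell} $w\times[0,1]$. All the other cells, including each $w\times\{0\}$, are dead. We denote cells by their words, and $\dim w$ includes the extra dimension of a solid cell. The map will take all dead cells and surface cells into $\partial S$.

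Let $K_l=\prod_{i=0}^{l-1}[0,2^{i/l}]$. Halving the longest side divides this box into two copies of $2^{-1/l}K_l$. We fix a PL identification of each of our $l$-dimensional polytopes with $K_l$. In these coordinates, the {\it size} of a cell is
$$\|w\|=\max\big(1,\Dil_k(f|_w)^{1/k}\big).$$
A cell in the closure of $w$ has size at most $C\|w\|$.

\vskip5pt

{\bf Dead cells}

\vskip5pt

Let $\Gamma$ be the 1-skeleton of the unit grid. To each point of a letter of scale $s$ over $c$, we assign a path $\gamma$ in $c$ and a time $\tau\in[0,|c^+|]$. For a step, $\gamma$ runs from $c^-$ to $c^+$ during $[|c^-|,|c^+|]$. For a head, $\gamma$ is defined on $[0,|c^+|]$, is constant up to time $|c^-|$, and ends at $c^+$. For a word, we concatenate the paths and take the largest of the times.

We require these data to respect the attaching maps and to obey three conditions.
\begin{enumerate}
\item[(a)] $\gamma$ is $1$-Lipschitz in time and $Cs$-Lipschitz on the letter.
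\item[(b)] $\log(s+|c^+|-\tau)$ is $C\lambda$-Lipschitz on the letter.
\item[(c)] On a good letter, $\gamma(t)\in\Gamma$ whenever $t\ge\tau$.
\end{enumerate}

An edge gets its own path and $\tau=0$. The basic head over a vertex $v$ gets the constant path and $\tau=|v|$. For the other letters $a$ and $ha$ we use induction on dimension. The boundary data already obey (a)--(c). On a collar of the boundary, keep $\gamma$ equal to its boundary value and raise $\tau$ to $|c^+|$, interpolating the function in (b) linearly. Inside the collar, put $\tau=|c^+|$ and extend $\gamma$ by coning. This is possible because the allowed paths form a convex set.

On $\bar a$ and $\nu a$ we use the paths of $a$. We put $\tau=0$ on $\bar a$, and extend $\tau$ over $\nu a$ by coning the function in (b). On $F^\dagger$ and $Z$ we copy the data of $F$.

Now define
$$g:N\to\partial S,\qquad g=\pi(\gamma(\tau)),$$
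and put $f=g$ on all dead cells. Adding an edge or a barred step at the end of a word does not change $g$. On good words, $g$ takes values in the graph $\pi(\Gamma)$.

\begin{lemma}\label{dead} Let $Xu$ be a dead cell, where $X$ is good and $u$ is a string of steps inside a cube $Q$ of scale $s$. Then $\|Xu\|\lesssim s$, and $\|Xu\|=1$ if $Q$ is low. A dead cell all of whose letters lie in one unit cube has size $\lesssim1$.
\end{lemma}

\proof Let $v$ be the end of $X$. Where $\tau\le|v|$, condition (c) shows that $g$ lies in $\pi(\Gamma)$, so its rank is at most $1<k$. Where $\tau>|v|$, the map $g$ depends only on $u$ and lies in $\pi(Q)$. Here $\tau$ is within $ns$ of the final time of each letter of $u$. So (a) and (b) give $|dg|\lesssim s$. The last statement follows in the same way, since the path of a head is constant up to time $|c^-|$. \endproof

\vskip5pt

{\bf Pairing the live cells}

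\vskip5pt

If a live cell is $Xb$, where $b$ is an edge or a barred step, we define $f$ by projecting to $X$. On a barred head we put $f=\Psi(\gamma(0),y)$. These definitions agree on common faces with each other and with $g$. The hairs themselves are treated in Lemma \ref{hair}.

Every other live cell is $Xb$, where $b$ is one of $a,ha,\nu a,\nu ha$ for a basic letter $a$ of some scale $s$. We call $X$ the {\it prefix}. It is empty if $a$ is a head. We arrange these cells in pairs $(w,w^+)$, where $w$ is a facet of $w^+$, in one of three ways.
$$\begin{array}{lll}
\text{Straightening:}&(Xa,\,X\nu a)\ \text{ and }\ (Xha,\,X\nu ha).\\[2pt]
\text{Halving:}&(Xa,\,Xha)\ \text{ and }\ (X\nu a,\,X\nu ha).\\[2pt]
\text{Sliding:}&(Fub,\,Zub)\ \text{ for each }b,\text{ when }X\text{ is }Fu\text{ or }Zu.
\end{array}$$
The choice is made as follows.
\begin{itemize}
\item We halve if $X$ is empty and $s>1$.
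\item We halve if $X$ is good and ordinary, $a$ is high, and $s>\|X\|$.
\item We slide if $X$ is good and exceptional, $a$ is high, and $s>\|Z\|$. Here $Z$ is the hair cell of the same kind as $X$.
\item In all other cases we straighten. (If $s=1$ there is only one pair.)
\end{itemize}

For a pair $(w,w^+)$, let $B$ be the PL ball obtained from the boundary of the polytope $w^+$ by deleting the open facet $w$. Once $f$ is known on $B$, we extend it over $w^+$ by a retraction $w^+\to B$. For straightening and sliding, and whenever $\dim w<k$, we use a fixed PL retraction.

For halving we choose more carefully. The ball $B$ contains one copy of $w$ for each subcube of $a$, up to insertion of edges. We call the live copies {\it marked}.

\begin{lemma}\label{pack} Let $l=\dim w\ge2$. Suppose that there are at most $\mu$ marked cells, where $\mu\le2^n$ is a power of $2$. Let $M'$ be the largest size of a marked cell and $M$ the largest size of any other cell in $B$. There is a $C\lambda$-Lipschitz retraction for which
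$$\|w\|\le\max\big((1-1/\lambda)^{-1}\mu^{1/l}M',\ C\lambda M\big).$$
\end{lemma}

\proof Divide $w=K_l$ into $\mu$ tiles similar to $K_l$, and assign a tile to each marked cell. Call the concentric half of a box its core. By the PL disk theorem \cite[Chapter 3]{RS}, there is a PL homeomorphism $w\to B$, fixing the boundary, that takes the core of each assigned tile to the core of its marked cell by a similarity. (We allow the similarity to include a reflection.) Only boundedly many such homeomorphisms are needed.

Follow this map by the radial map of each marked cell that doubles the core and sends the rest to the boundary. Precede it by the radial homeomorphism of each tile that takes the concentric copy of ratio $1-1/\lambda$ linearly to the core.

The composite is $C\lambda$-Lipschitz. Over the interior of a marked cell it is a similarity of ratio $(1-1/\lambda)^{-1}\mu^{1/l}$. This gives the estimate. Since $B$ is $C$-bilipschitz to a convex set, the composite extends to a $C\lambda$-Lipschitz retraction of $w^+$. \endproof

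\vskip5pt

{\bf The order of the construction}

\vskip5pt

We check that the definition is not circular. We treat all surface cells before any solid cells. Within each kind, we proceed in order of $j=j(s)$, where $s$ is the scale of the head. For each $j$ there are three groups. First come the cells with no high steps whose head is not a hair and has a cube of dimension at most $j+1$. Then come the hairs, and then everything else. By \eqref{low}, the boundary of a cell in the first group never meets a later group.

Within a group we sort by shape, and then by the dimension of the prefix. For this sorting we ignore final edges, and we count $Z$ as having the dimension of $F$. This divides the live cells into a bounded number of {\it classes}. The sizes $\|X\|$ and $\|Z\|$ that decide a pairing come from earlier classes.

Consider a pair with prefix $X$ and basic letter $a$, and a live cell in $B$ that is not in an earlier class. Its prefix is $X$, up to inserting edges and exchanging $Z$ with $F$. If its last letter is barred, it is a copy of an earlier cell. Otherwise, the table of pairs shows that it is of one of two sorts.
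\begin{enumerate}
\item[(i)] It belongs to a pair of lower dimension with the same $a$.
\item[(ii)] Its last letter is $a'$ or $\nu a'$, where $a'$ lies over a subcube of half the scale. This happens only when the pair involves $ha$ or $\nu ha$.
\end{enumerate}
So within a class we can proceed by scale, and then by dimension.

Call the cells of $B$ the {\it sources} of $w$ and $w^+$. The only source of a cell defined by projection is its image under that projection. The size of any of these cells is $\lesssim$ the largest size of a source. By (i) and (ii), a chain of successive sources has bounded length unless it uses halving.

It remains to define $f$ on the hairs.

\begin{lemma}\label{hair} Let $F$ be an exceptional head over a $j$-cube. We can define $f$ on $Z$ so that $\|Z\|\lesssim\max\|w\|$. Here $w$ ranges over the cells of the same kind that are live basic heads over $(j+1)$-cubes, or cylinders $hF'$ on exceptional heads, at scales $s$ with $j(s)=j$.
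\end{lemma}

\proof The cube of $F$ is $[0,s]^j\times\{v\}$. Suppose that some $v_i$ is not a multiple of $2s$. We move it down by $s$, using the head over the $(j+1)$-cube that joins the two positions. If all the $v_i$ are multiples of $2s$, then $j(2s)=j$, because the cube meets $U$. In that case we pass to the head $F'$ over $[0,2s]^j\times\{v\}$, using $hF'$. After at most $C\lambda$ moves we reach a dead head.

Each letter used is a $(j+1)$-ball. Its boundary contains two disjoint copies of the polytope $F$, and the rest of its boundary is dead. By the disk theorem, it is a product of $F$ with an interval, having these copies as its ends, up to a reflection. Final edges affect neither $f$ nor $g$. So we may concatenate the products. We obtain maps $f_1(p,y,z)$ from $f$ and $g_1(p,z)$ from $g$, where $p\in F$ and $z\in[0,1]$. The map $f_1$ obeys the size bound that we want.

On the set where $y=0$, $p\in\partial F$ or $z=1$, we have $f_1=g_1$. Deform the map on this set to $g(p)$ through the maps $g_1(p,tz)$, with $t$ going from $1$ to $0$. This deformation is constant on $z=0$. It lies in the graph $\pi(\Gamma)$, so it has $k$-dilation zero. Extend it by the homotopy extension property, using a fixed PL retraction and keeping $z=0$ fixed. We do this first on $y=1$, which gives the surface hair, and later for all $y$, which gives the solid hair. \endproof

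Every surface cell is built from surface cells and dead cells, or is mapped by $\Psi(\cdot,1)$. So $f$ maps it into $\partial S$, as promised.

\section{Estimating the dilation}

We may compose the relation $\lesssim$ only a bounded number of times. The one long iteration below is the use of Lemma \ref{pack} at up to $\lambda$ successive scales. It is harmless because $(1-1/\lambda)^{-\lambda}\le4$.

\begin{lemma}\label{exc} Let $X$ be a good exceptional cell with hair $Z$. Then $\|X\|\lesssim\|Z\|$. If $u$ is any string of steps inside a cube of scale $s$, then $\|Xu\|\lesssim\|Z\|+s$.
\end{lemma}

\proof For the first statement, put $s=1$. Consider all cells $X'u'$ of the following form. The cell $X'$ is good, and it is dead or begins with this $F$ or $Z$. The string $u'$ is empty, or lies in a cube that is low or has scale at most $C\|Z\|+s$. If $X$ is a surface cell, we allow no solid cells.

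Apart from $F$ and $Z$ themselves, the sources of a live cell in this family are again in the family. Indeed, if $u'$ is empty and we straighten, then the last step is low or has scale at most $C\|Z\|$. Halving never occurs. So after boundedly many moves we reach $F$, $Z$ or dead cells, and Lemma \ref{dead} finishes the proof. \endproof

\begin{lemma}\label{crude} Let $X$ be a good live cell, and let $u$ be any string of steps inside a cube $Q$ of scale $s$. Then $\|Xu\|\lesssim\|X\|+s$. If $Q$ is low, then $\|Xu\|\lesssim\|X\|$.
\end{lemma}

\proof We use induction on the class of $Xu$, for all $X$ and $Q$ at once. Final edges and barred steps can be removed. By (i) and (ii), it then suffices to treat the case that $u$ ends with $a$ or $\nu a$, for a basic step $a$.

If we straighten, the sources have the form $X'u'$, with $X'$ in the closure of $X$ and $u'$ in $Q$. They lead in boundedly many moves to earlier classes and dead cells, so induction and Lemma \ref{dead} apply. This is the only case if $Q$ is low. If we slide, then $s>\|Z\|$ and Lemma \ref{exc} applies.

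Suppose that we halve, with prefix $X'$. Let $a$ have order $m$ and scale $\sigma>\|X'\|$. We claim that $\|X'a\|\lesssim\sigma$. Since $X'$ is good and ordinary, it has positive dimension. So $\dim X'a\ge m$, and the factor $\mu^{1/l}$ in Lemma \ref{pack} is at most $2$. By induction, applied to $X'$ and the cube of $a$, the unmarked cells have size $\lesssim\|X'\|+\sigma\le2\sigma$.

Repeat this for the marked cells. Their prefixes differ from $X'$ only by edges, so they have the same size. We stop at a cell that is straightened, of scale $\sigma'$ say. Then $\|X'\|<2\sigma'$, so that cell has size $\lesssim\sigma'$ by the previous case. This proves the claim.

It follows that $\|X'ha\|\lesssim\sigma$. With these cells controlled, the same argument gives $\|X'\nu a\|\lesssim\sigma$. \endproof

Together these lemmas show that, if $X$ is good and exceptional and $u$ is a good string in a cube of scale $s$, then
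\begin{equation}\label{exc2}
\|Xu\|\lesssim\|X\|+\min(s,\|Z\|).
\end{equation}

\vskip5pt

{\bf The cost of a string of steps}

\vskip5pt

For $q\ge1$ and $d\ge0$, let $\delta(q,d)$ be the minimum of $\prod_{i<p}(q_i-1)/q_{i+1}$ over the chains of integers $q=q_0<\dots<q_p\le q+d$ with gaps at least $k-1$. We allow $p=0$, with product $1$. Define
$$\Phi^s_{q,d}(r)=\max\big(r,\ r^{\delta}s^{1-\delta}\big),\qquad\delta=\delta(q,d).$$
For $r\le s$, this is the largest number obtained by following a chain and replacing $r$ at each link by $(r^{q_i-1}s^{q_{i+1}-q_i+1})^{1/q_{i+1}}$.

The function $\Phi$ is non-decreasing in $r$, $s$ and $d$. Multiplying $r$ or $s$ by $K\ge1$ multiplies it by at most $K$. Shifting a chain downward decreases its product. Hence $\Phi$ is non-increasing in $q$, and
\begin{equation}\label{compose}
\Phi^s_{q',d'}\circ\Phi^s_{q,d}\le\Phi^s_{q,d+d'}\qquad\text{if }q'\ge q+d.
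\end{equation}

For a string $u$, let $d(u)$ be the sum of $(\text{order}-1)$ over its steps. Thus $d(u)\le\dim u$. For a good cell $X$, let $z(X)$ be the largest size of the hair of an exceptional cell in the closure of $X$, or $0$ if there is none. Put
$$[X]_s=\|X\|+\min(s,z(X)).$$

\begin{lemma}\label{sharp} Let $X$ be a good ordinary cell, and let $u$ be a string of good steps of scale at most $s$. Then
$$\|Xu\|\lesssim\max_{X'}\ \Phi^s_{\dim X',\,d(u)}\big([X']_s\big),$$
where $X'$ ranges over the ordinary cells in the closure of $X$.
\end{lemma}

\proof We use induction on the largest order $m$ of a step in $u$. For $m=1$ there is nothing to prove.

First let $u$ be a single step $a$ or $ha$ of order $m$. Here we also use induction on $\dim X$. If $a$ is low or has scale at most $[X]_s$, then Lemma \ref{crude} bounds the size by $[X]_s$. Otherwise we halve, and $m\ge k$. Let $l=\dim X+m-1$, and put
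$$M(\sigma)=\max_{X'}\ \Phi^\sigma_{\dim X',\,m-1}\big([X']_s\big).$$

Suppose that $a$ has scale $\sigma$. An unmarked source is $X'u'$, where $X'$ is in the closure of $X$, the string $u'$ is good, and $d(u')\le m-1$. Either all the steps of $u'$ have order less than $m$, or else $\dim X'<\dim X$ and $u'$ is one step together with edges. If $X'$ is ordinary, we use induction with $\sigma$ in place of $s$. If it is exceptional, we use \eqref{exc2}. If it is dead, the size is $1$. In each case the size is $\lesssim M(\sigma)$.

The chain with a single link shows that
$$1-\delta(\dim X',m-1)\ \ge\ \frac m{\dim X'+m-1}\ \ge\ \frac ml.$$
Also $[X']_s\le C[X]_s$. Therefore
$$(s/\sigma)^{m/l}M(\sigma)\le CM(s)\qquad\text{for }[X]_s/2\le\sigma\le s.$$
Now apply Lemma \ref{pack} repeatedly with $\mu=2^m$. Stop when the step is low or has scale at most $[X]_s$. The final cell has size $\lesssim[X]_s\le M(\sigma)$, where $\sigma$ is its scale. The last display then gives $\|Xa\|\lesssim M(s)$. The cell $Xha$ has the same sources, so it obeys the same bound.

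For longer strings we use induction on $d(u)$. Write $u=u_0b$, where $b$ is not an edge, and apply the single step case to the prefix $Xu_0$. An ordinary cell in the closure of this prefix is $X'u'$, with $d(u')\le d(u_0)$ and dimension at least $\dim X'+d(u')$. Induction bounds $\|X'u'\|$, and $z(X'u')=z(X')$. So \eqref{compose} gives the result. \endproof

\vskip5pt

{\bf The cost of a head}

\vskip5pt

Define $R_l(s)=r_l(s)$ for surface cells, and $R_l(s)=r_l^+(s)+r_{l-1}(s)$ for solid cells.

\begin{prop}\label{head} Let $e$ be a live cell of dimension $l$ consisting of one basic head of scale $s$. Then $\|e\|\lesssim R_l(s)$. If $s>1$, then also $\|he\|\lesssim R_l(s)$.
\end{prop}

\proof We use induction on the dimension $m$ of the cube of $e$, treating surface cells first. Thus $l=m$ or $l=m+1$. If $l<k$, then $f$ factors through cells of dimension less than $k$, and the sizes are $1$.

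If $s=1$, then all chains of sources use only straightening and projection. They end at barred heads and dead cells in a unit cube. So $\|e\|\lesssim1$, by (a) and Lemma \ref{dead}.

Now let $l\ge k$ and $s>1$. We claim that every unmarked source $w$ of $e$ has size $\lesssim R_l(s)$. All these sources are good and have dimension at most $l$. The dead ones have size $1$. If $e$ is solid, its surface sources lie in the closure of the surface cell $he$, which has size $\lesssim r_{l-1}(s)$.

Any other source is $w=e'u$, where the head $e'$ has a cube of dimension less than $m$ and scale $\sigma\in\{s/2,s\}$. By induction and Lemma \ref{algebra}(1), a live head cell of dimension $q$ and scale $\sigma'$ in the closure of $e'$ has size $\lesssim R_q(\sigma')$. In particular $\|e'\|\lesssim R_l(s)$. If all the steps of $u$ are low, we apply Lemma \ref{crude} to one step at a time, and the claim follows.

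Suppose that $u$ has a high step. By \eqref{low}, $m\ge j(\sigma)+k$. So every exceptional head in the closure of $e'$ lies over a cube of some dimension $j\le m-k$. Since $j+1<m$, Lemma \ref{hair} and induction give
\begin{equation}\label{hairsize}
\|Z\|\lesssim\eta_{j+1}\quad\text{(surface)},\qquad \|Z\|\lesssim\eta^+_{j+2}+\eta_{j+1}\quad\text{(solid)}.
\end{equation}
If $e'$ is itself exceptional, the claim follows from \eqref{exc2}, \eqref{hairsize} and Lemma \ref{algebra}(4).

If $e'$ is ordinary, apply Lemma \ref{sharp} to $e'u$. Whenever one of the resulting cells $X'$ has a step that is not an edge, its head has smaller order, and we apply the lemma to it again. Using \eqref{compose}, we arrive at
$$\|w\|\lesssim\max_{e''}\ \Phi^s_{q,d}\big([e'']_s\big).$$
Here $e''$ is an ordinary head cell of some dimension $q$, and $q+d\le l$. If $w$ is solid and $e''$ is a surface cell, then $q+d\le l-1$.

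Suppose first that $e''$ is a surface cell, of scale $\sigma'$, so that $q+d\le m$. Because it is ordinary, $q>j(\sigma')$. Applying Lemma \ref{algebra}(3) at each link of a chain, and then Lemma \ref{algebra}(1), we get
$$\Phi^{\sigma'}_{q,d}\big(r_q(\sigma')\big)\le r_m(\sigma').$$
An exceptional head of scale $\sigma''$ in the closure of $e''$ has dimension $j=j(\sigma'')<q$. Using Lemma \ref{algebra}(4) for the first link of a chain, and also for the empty chain, we get
$$\Phi^{\sigma''}_{q,d}\big(\min(\sigma'',\eta_{j+1})\big)\le\Phi^{\sigma''}_{j+1,\,m-j-1}\big(\min(\sigma'',\eta_{j+1})\big)\le r_m(\sigma'').$$
All these scales are $s$ or $s/2$. So the term for $e''$ is $\lesssim r_m(s)\le R_l(s)$.

If $e''$ is solid, the same two inequalities for the list $(S_0,\dots,S_n)$ bound the contributions of $r_q^+$ and $\eta^+_{j+2}$ by $Cr_l^+(s)$. For the contributions of $r_{q-1}$ and $\eta_{j+1}$, we use $\Phi_{q,d}\le\Phi_{q-1,d}$ and the surface inequalities. This proves the claim.

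There are at most $2^{m-j(s/2)}$ marked cells, since in each of the first $j(s/2)$ directions only the lower half of the cube meets $U$. By Lemma \ref{algebra}(2),
$$2^{(m-j(s/2))/l}R_l(s/2)\le R_l(s).$$
(For a solid cell with $l=k$, we first drop the term $r_{k-1}=1\le r_k^+$ from $R_l$.) Iterating Lemma \ref{pack} down to scale $1$ now gives $\|e\|\lesssim R_l(s)$. The cell $he$ has the same sources, and so obeys the same bound. \endproof

{\it Proof of Proposition \ref{main}.} Let $e$ be the head over the whole cube $[0,S_n]^n$. The solid cell $e\times[0,1]$ is $C$-bilipschitz to the unit cube. Its boundary consists of the surface cell $e\times\{1\}$ and of good dead cells, so $f$ maps the boundary into $\partial S$. Proposition \ref{head} and Lemma \ref{algebra}(1) give both dilation bounds.

It remains to find the degree. Every proper face of $[0,S_n]^n$ misses $U$. So the side of the cylinder $\nu e$ is dead, and $f$ on $\nu e\times[0,1]$ is a homotopy of maps of pairs. It joins our map to $\Psi(\gamma(0),y)$.

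We claim that $\gamma(0)$ maps each basic head to its cube with degree $\pm1$. This is clear for a vertex. For a cube of positive dimension, the facets of the head that split off a single direction map to the facets of the cube, one to each. By induction they do so with degree $\pm1$. The other facets map into faces of codimension at least two. This proves the claim. Since $\Psi$ also has degree $\pm1$, so does our map. \qed

\vskip5pt

This completes the proofs of Theorems 2 and 3.

\end{document}
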